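\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,booktabs,mathtools,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
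\newcommand{\opt}{\mathsf{opt}}
\newcommand{\etr}{\mathrm{err}_{\mathrm{train}}}
\newcommand{\ete}{\mathrm{err}_{\mathrm{test}}}
\newcommand{\ltr}{\lambda_{\mathrm{train}}}
\newcommand{\lte}{\lambda_{\mathrm{test}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathbb{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dis}{dis}

\title{Optimal Learning with Distribution Shift\\ from Discrepancy Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Klivans, Kontonis, Stavropoulos and Vasilyan (2024) showed that $\mathcal{L}_1$-sandwiching polynomials give efficient algorithms for Testable Learning with Distribution Shift (TDS learning). Their theorem and its later refinements need concentration assumptions on the training distribution. We remove these assumptions and obtain the optimal error in two stronger models: $\lambda+\theta/2+\eps$ when shifts of total variation $\theta$ must be tolerated, and $\lte+\ltr/(4\eta)+\eps$ in PQ learning with rejection rate $\eta$.

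Our main tool is a black-box reduction that turns any TDS learner into a PQ learner for the same training distribution. Such a reduction was known only in the distribution-free setting. We also prove a converse to the sandwiching theorem: for every class and every training marginal on a finite domain, an efficient statistical query algorithm for agnostic TDS learning yields a low-dimensional space of sandwiching functions. Finally, we show that agnostic TDS learning is equivalent to testable agnostic learning, and we give a nearly tight $d^{\Omega(1/\eps^2)}$ statistical query lower bound for Gaussian halfspaces.
\end{abstract}

\section{Introduction}

A classifier trained on one distribution is often used on another, from which no labels are available. The theory of domain adaptation \cite{MMR09,BBC10} bounds its test error in terms of a discrepancy between the two marginals and the joint error $\lambda$, which is the smallest sum of training and test errors of a concept in the class $\cC$. Discrepancy is hard to compute in general \cite{CKK24}, so efficient algorithms are allowed to abstain.

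There are three standard ways to allow this. A \emph{TDS learner} \cite{KSV24b} may reject the whole test distribution, unless the test marginal $\D'$ equals the training marginal $\D$. A \emph{tolerant} TDS learner \cite{GSSV24} must also accept when $\D'$ is within total variation distance $\theta$ of $\D$. A \emph{PQ learner} \cite{GKKM20} may only abstain on individual points, of total mass at most $\eta$ under $\D$.

The main theorem of Chandrasekaran et al.\ \cite{CKK24} states that a class with degree-$\ell$ $\mathcal{L}_1$-sandwiching polynomials can be TDS learned in time $d^{O(\ell)}$ up to error $\lambda+\opt+O(\eps)$, where $\opt$ is the best training error. It has since been strengthened twice. Stavropoulos \cite{Sta26} removed the term $\opt$ by using randomized hypotheses. Chandrasekaran, Gkrinias, Klivans, Stavropoulos and Vasilyan \cite{CGK26} extended the theorem to tolerant TDS learning and to PQ learning. All three results assume that polynomials concentrate under $\D$. We ask whether that assumption is needed, what the best error in each model is, and whether sandwiching itself is needed.

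\subsection{Our Contributions}

\paragraph{Optimal Error from Sandwiching Alone.} Theorem~\ref{thm:main} shows that $\mathcal{L}_1$ sandwiching suffices in all three models, for an arbitrary and unknown training marginal. No moment or coefficient bounds are used, and the sample complexity is linear in the number of monomials. The error is $\lambda+\theta/2$ for tolerant TDS learning and $\lte+\ltr/(4\eta)$ for PQ learning, up to terms that vanish with $\eps$. Here $\ltr$ and $\lte$ are the training and test errors of any one concept. Neither the first bound nor the coefficient $1/(4\eta)$ can be improved, even with unlimited time and data. See Table~\ref{tab:results}.

\paragraph{Every TDS Learner Gives a PQ Learner.} Theorem~\ref{thm:blackbox} is a polynomial-time reduction from PQ learning to TDS learning that preserves the training distribution. It applies to every class, in the realizable and agnostic settings. The reduction of \cite{KPSV26} requires a distribution-free TDS learner, whereas the efficient learners of \cite{KSV24a,KSV24b,CKK24} are distribution-specific. As noted in \cite{CGK26}, some of them had no PQ or tolerant counterpart. Now all of them do.

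\paragraph{Discrepancy Testing and Sandwiching Are Necessary.} Theorem~\ref{thm:equiv} shows that agnostic TDS learning and testable agnostic learning \cite{RV23} are both equivalent to one testing problem without labels. Theorem~\ref{thm:sq} shows that the statistical query (SQ) complexity of agnostic TDS learning is governed by the least dimension of a sandwiching space. For Gaussian halfspaces we raise the SQ lower bound of \cite{Sta26} from $d^{\Omega(1/\eps)}$ to $d^{\Omega(1/\eps^2)}$.

\subsection{Our Techniques}

We work with testers that justify each rejection. Write $\mu(\phi)=\int\phi\,d\mu$.

\begin{definition}[Auditor]\label{def:auditor}
Let $\cP$ be a set of distributions on $\X$ and let $\kappa\in(0,1]$. A \emph{$\kappa$-auditor for $\cP$} receives $\delta>0$, samples from $\D$ and samples from an arbitrary distribution $\M$. It either \emph{passes} or returns a program for a \emph{witness} $\phi:\X\to[-1,1]$. With probability at least $1-\delta$, if it passes then $\M\in\cP$, and if it returns $\phi$ then $\D(\phi)-\M(\phi)\ge\kappa$.
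\end{definition}

A hybrid argument turns any tester that accepts $\D$ into an auditor. It is natural to boost the witnesses in order to find the part of $\D'$ that should be discarded. But boosting needs to distinguish two \emph{reweighted} measures, say $u\D$ and $g\D'/R$, and the tester promises nothing once $\D$ is reweighted.

\paragraph{Padding.} We add $(1-u)\D$ to both measures. Their difference does not change, and the first measure becomes exactly $\D$. So the original auditor can be run on
\[
\mu=(1-u)\D+g\D'/R .
\]
Each witness lets boosting continue. When the auditor passes, the selected part $g\D'$ of the test marginal is dominated by $R\mu$, and the tester's guarantee holds on $\mu$. We choose the weights so that $u=1$ wherever $g<1$. The rejection rate under $\D$ is then about $\D'(g(1-g))/R\le 1/(4R)$, which gives the optimal constant.

\paragraph{Clipping.} For sandwiched classes we find a witness by one linear program and clip it to $[0,1]$. Clipped polynomials generalize under every distribution. The unbounded sandwiching polynomial appears only in the analysis, where Markov's inequality suffices.

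\subsection{Related Work}

\paragraph{TDS and PQ Learning.} Sandwiching in $\mathcal{L}_2$ was used for TDS learning in \cite{KSV24b} and for PQ learning in \cite{GSSV24}. For recent degree bounds, all of which can be used in Theorem~\ref{thm:main}, see \cite{KSV26}. In the distribution-free setting, PQ learning is equivalent to reliable learning \cite{KK21} and to TDS learning \cite{KPSV26}. The idea of extracting a weak distinguisher from a rejecting TDS learner and boosting it is due to \cite{KPSV26}. The equivalence with reliable learning fails for SQ algorithms under Gaussian marginals \cite{DIKM26}. We show that the equivalence with TDS learning survives for every marginal.

\paragraph{Testing against Bounded Distinguishers.} Bun, Desai and Ferreira Pinto \cite{BDF26} defined what we call a fooling tester and showed that testable learners yield one. Conversely, they obtained a testable learner from a fooling tester, an agnostic learner and membership queries. Our Lemma~\ref{lem:localize} is a version of their mixing argument. Stavropoulos \cite{Sta26} showed that TDS learners with a multiaccuracy benchmark yield fooling testers, and that a fooling tester together with an agnostic learner yields such a TDS learner. In Theorem~\ref{thm:equiv} the tester alone suffices, without a learner or queries, and it also gives the optimal tolerant and PQ guarantees.

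\paragraph{Boosting and Duality.} Our potential argument is the standard one from agnostic boosting \cite{KK09,Fel10} and multiaccuracy \cite{TTV09,HKRR18}. The extra update by $-\sign h$ in Lemma~\ref{lem:train} also comes from agnostic boosting. That multiaccuracy removes the term $\opt$ is the observation of \cite{Sta26}. The duality between fooling and sandwiching is due to Bazzi \cite{Baz09} and was brought to testable learning in \cite{GKK23}. Second-moment bounds for statistical queries go back to \cite{BFJ94}.

\section{Preliminaries}

All sets and functions are assumed measurable. For a measure $\mu$ and a function $a\ge0$, the measure $a\mu$ has density $a$ with respect to $\mu$. We write $\clip_{[a,b]}(t)=\min\{b,\max\{a,t\}\}$ and
\[
\Delta_R=\sup_{A\subseteq\X}\bigl(\D'(A)-R\,\D(A)\bigr).
\]
Thus $\Delta_1$ is the total variation distance between $\D$ and $\D'$, and $\Delta_R\le\Delta_1$ for $R\ge1$.

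\paragraph{Sandwiching.} Let $\cC\subseteq\{\pm1\}^{\X}$ and let $V$ be a linear space of real functions on $\X$ that contains the constants. We say that $V$ \textbf{$\eps$-sandwiches} $\cC$ under $\D$ if each $f\in\cC$ has $p_{\mathrm{down}},p_{\mathrm{up}}\in V$ with $p_{\mathrm{down}}\le f\le p_{\mathrm{up}}$ on $\X$ and $\D(p_{\mathrm{up}}-p_{\mathrm{down}})\le\eps$. Polynomials of degree at most $\ell$ on $\R^d$ form a space of dimension $\binom{d+\ell}{\ell}$. As in $\mathcal{L}_1$ regression, we assume that a basis of $V$ can be evaluated, and we count a linear program as solvable in time polynomial in its size.

\paragraph{Learning Setting.} The learner sees labeled examples from a training distribution with marginal $\D$ and unlabeled examples from a test distribution with marginal $\D'$. A \textbf{hypothesis} $h:\X\to[-1,1]$ predicts a random sign with mean $h(\x)$, so its error is $\E[|h(\x)-y|/2]=\E[(1-yh(\x))/2]$. Put
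\[
\opt=\inf_{f\in\cC}\etr(f),\qquad \lambda=\inf_{f\in\cC}\bigl(\etr(f)+\ete(f)\bigr).
\]
A \textbf{selector} $g:\X\to[0,1]$ gives the probability of not abstaining, and $\ete(h,g)=\E_{\mathrm{test}}[g(\x)|h(\x)-y|/2]$. With $\dis_\mu(h,f)=\mu(|h-f|/2)$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\ete(h,g)\le\ete(f)+\dis_{g\D'}(h,f).
\end{equation}

\begin{definition}[Learning Models]
A \emph{TDS learner} with error $e$ either rejects, or accepts and outputs $h$. For all training distributions with marginal $\D$ and all test distributions:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item (Soundness.) The probability that it accepts and $\ete(h)>e$ is at most $\delta$.
\item (Completeness.) If $\D'=\D$, it accepts with probability at least $1-\delta$.
\end{enumerate}
It is \emph{$\theta$-tolerant} if (b) holds whenever $\Delta_1\le\theta$. A \emph{PQ learner} with error $e$ and rejection rate $\eta$ outputs $(h,g)$ such that $\ete(h,g)\le e$ and $\D(1-g)\le\eta$ with probability at least $1-\delta$. Unless stated otherwise, $\delta=0.1$.
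\end{definition}

The following guarantee covers all three models.

\begin{definition}[Selective Learner]\label{def:selective}
Let $R\ge1/2$ and let $\psi\ge0$ be nondecreasing. An \emph{$(R,\eps)$-selective learner with loss $\psi$} outputs $(h,g)$ such that for each $f\in\cC$, with probability at least $1-\delta$,
\begin{gather*}
\D(1-g)\le\frac1{4R}+\eps,\qquad \D'(1-g)\le\Delta_R+R\eps,\\
\ete(h,g)\le\ete(f)+R\,\psi(\etr(f))+R\eps .
\end{gather*}
When no loss is mentioned, $\psi(t)=t$.
\end{definition}

\begin{lemma}\label{lem:models}
Fix $f\in\cC$ and put $e=\psi(\etr(f))$. An $(R,\eps)$-selective learner with loss $\psi$ gives:
\begin{enumerate}[itemsep=0pt]
\item for $2\eps\le\eta\le1/2$ and $R=\frac1{4(\eta-\eps)}$, a PQ learner with rejection rate $\eta$ and error $\ete(f)+\frac{e}{4\eta}+\frac{3\eps}{\eta}$;
\item for $R=1$, a $\theta$-tolerant TDS learner with error $\ete(f)+e+\theta/2+3\eps$ and failure probability $2\delta$.
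\end{enumerate}
\end{lemma}
\begin{proof}
In the first claim we may assume $e\le4\eta$, as the error bound is otherwise trivial. It then follows from $R\le\frac1{2\eta}$ and $R-\frac1{4\eta}\le\frac{\eps}{2\eta^2}$. For the second, estimate $\D'(1-g)$ within $\eps$, accept if the estimate is at most $\theta+2\eps$, and output the hypothesis $gh$. This accepts when $\Delta_1\le\theta$. Upon acceptance $\D'(1-g)\le\theta+3\eps$, and $\ete(gh)=\ete(h,g)+\D'(1-g)/2$.
\end{proof}

\paragraph{Discrepancy Testing.} For a hypothesis $h$ let
\[
\cP_\gamma(h)=\{\M:\ |(\M-\D)(hf)|\le\gamma\text{ for all }f\in\cC\},\qquad \cP_\gamma=\cP_\gamma(1).
\]
Members of $\cP_\gamma(h)$ have localized discrepancy at most $\gamma/2$ at $h$, in the sense of \cite{CKK24}. A \textbf{$\gamma$-fooling tester} receives samples from a distribution $\M$. It accepts with probability at least $3/4$ if $\M=\D$, and with probability less than $1/2$ if $\M\notin\cP_\gamma$. A \textbf{testable agnostic learner} with excess error $\eps$ receives samples from an arbitrary labeled distribution. Except with probability $\delta$, it accepts if the marginal is $\D$, and whenever it accepts, its hypothesis has error within $\eps$ of the best concept on that distribution.

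\paragraph{Conventions.} All algorithms may draw samples from $\D$. Apart from the SQ results and the advice in Theorem~\ref{thm:equiv}, they use no other knowledge of $\D$. Every estimate of a bounded expectation and every call to an auditor uses fresh samples. Rejection sampling is cut off after enough trials, and reaching the cutoff counts as a failure. We divide the failure probability $\delta$ among these steps and argue on the event that they all succeed. On this event an auditor passes whenever $\M=\D$, since no witness exists.

\section{Technical Overview}

\subsection{Classes with Sandwiching Approximators}

\begin{theorem}[Sandwiching Implies Optimal Learning with Distribution Shift]\label{thm:main}
Let $\eps,\delta\in(0,1/2)$. Let $\D$ be any distribution, and suppose that an $N$-dimensional space $V$ $\eps$-sandwiches $\cC$ under $\D$. For every $R\ge1/2$ there is an $(R,70\eps)$-selective learner for $\cC$. In particular, there are
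\begin{enumerate}[itemsep=0pt]
\item for every $\theta\in[0,1]$, a $\theta$-tolerant TDS learner with error $\lambda+\theta/2+O(\eps)$;
\item for every $\eta\in(0,1/2]$, a PQ learner with rejection rate $\eta$ and error
\[
\inf_{f\in\cC}\Bigl(\ete(f)+\frac{\etr(f)}{4\eta}\Bigr)+O(\eps/\eta).
\]
\end{enumerate}
These algorithms do not depend on $\D$ or $\cC$. They use $O(N\eps^{-4}\log\frac1{\eps\delta})$ samples and run in time $\poly(N,1/\eps,\log(1/\delta))$.
\end{theorem}

Proposition~\ref{prop:optimal} gives the matching lower bounds on the error. These error bounds use randomized outputs. With deterministic outputs we recover the errors of \cite{CKK24,CGK26}, still for arbitrary $\D$ (Remark~\ref{rem:deterministic}).

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Work}&\textbf{Model}&\textbf{Error}&\textbf{Further assumptions}\\
\midrule
\cite{CKK24}&TDS&$\lambda+\opt$&coefficient bound, Chow concentration\\
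\cite{Sta26}&TDS&$\lambda$&coefficient bound, Chow concentration\\
\cite{CGK26}&PQ&$\lte+(\ltr+\opt)/\eta$&hypercontractivity\\
\midrule
Theorem~\ref{thm:main}&$\theta$-tolerant TDS&$\lambda+\theta/2$&none\\
Theorem~\ref{thm:main}&PQ&$\lte+\ltr/(4\eta)$&none\\
\bottomrule
\end{tabular}
\caption{Guarantees from $\mathcal{L}_1$ sandwiching. Terms that vanish with $\eps$ are omitted.}
\label{tab:results}
\end{table}

\paragraph{Proof Outline.} Sandwiching is used only to build an auditor for $\cP_{O(\eps)}$. In the training phase we boost its witnesses to find $h$ with $\dis_\D(h,f)\le\etr(f)+O(\eps)$ for all $f\in\cC$. We then convert it into an auditor for the discrepancy at $h$. In the testing phase, the padding filter uses this second auditor to find $g$.

\subsection{Equivalence of the Models}

The padding filter works with any auditor, including one extracted from a TDS learner.

\begin{theorem}[TDS Learning Implies PQ Learning]\label{thm:blackbox}
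Let $\cC$ and $\D$ be arbitrary. Let $\A$ be a TDS learner for $\cC$ with respect to $\D$ that uses $m$ test examples, fails with probability $\delta\le0.1$, and has error $\psi(\lambda)$ for a nondecreasing $\psi$. For all $R\ge1/2$ and $\eps\in(0,1)$ there is an $(R,\eps)$-selective learner with loss $\psi$ and failure probability $O(\delta)$. Its running time is $\poly(m,1/\eps,\log(1/\delta))$ times that of $\A$.
\end{theorem}

A realizable TDS learner with error $\eps_0$ corresponds to $\psi(0)=\eps_0$ and $\psi(t)=1$ for $t>0$. By Lemma~\ref{lem:models}, it gives a realizable PQ learner with rejection rate $\eta$ and error $O(\eps_0/\eta)$.

For an example, let $\beta\in(0,1/2)$ and consider convex sets in $\R^d$ that depend on a $k$-dimensional projection and have Gaussian mass in $(\beta,1-\beta)$. This class includes balanced intersections of $k$ halfspaces. By \cite[Theorem 5.12]{CKK24}, it has a realizable TDS learner under the standard Gaussian with error $\eps_0$ and time $\poly(d)(1/\beta)^{\poly(k/\eps_0)}$. Its failure probability can be reduced by repetition \cite{KSV24b}. Taking $\eps_0=\Theta(\eps\eta)$ gives the following.

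\begin{corollary}
This class has a realizable PQ learner under the standard Gaussian with error $\eps$, rejection rate $\eta$ and running time $\poly(d)(1/\beta)^{\poly(k/(\eps\eta))}$.
\end{corollary}

In the agnostic setting, all of these guarantees come from a single test.

\begin{theorem}[Equivalence with Discrepancy Testing]\label{thm:equiv}
Let $\D$ be arbitrary and let $\cC$ contain the two constant functions. Any one of the following yields all the others, with polynomial overhead and with $\eps$ replaced by $O(\eps)$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item an $\eps$-fooling tester;
\item a testable agnostic learner with excess error $\eps$;
\item a TDS learner with error $\lambda+\opt+\eps$;
\item an $(R,\eps)$-selective learner for every $R\ge1/2$.
\end{enumerate}
For an arbitrary class $\cC$ the same holds with $O(\sqrt\eps)$ in place of $O(\eps)$, if the reductions may evaluate, as advice, $O(1/\sqrt\eps)$ members of $\cC$ that depend only on $\cC$, $\D$ and $\eps$.
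\end{theorem}

\subsection{Necessity of Sandwiching}

A \emph{$(q,\tau)$-SQ learner} accesses $\D'$ only through at most $q$ adaptive queries $\phi:\X\to[-1,1]$, each answered by an arbitrary number within $\tau\le1$ of $\D'(\phi)$. It may be randomized. In the lower bounds, its running time and its access to the training distribution are unrestricted.

\begin{theorem}[Sandwiching Characterizes SQ Complexity]\label{thm:sq}
Let $\X$ be finite, and let $\cC$ and $\D$ be arbitrary.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If an $N$-dimensional space $\eps$-sandwiches $\cC$, there is a $(q,\tau)$-SQ TDS learner with error $\lambda+O(\eps)$ and $q,1/\tau\le\poly(N/\eps)$. It also accesses the training distribution only by such queries.
\item If there is a $(q,\tau)$-SQ TDS learner with error $\lambda+\opt+\eps$, then some space of dimension $O(q^3\tau^{-4}\eps^{-1/2}\log(2|\X|))$ $O(\sqrt\eps)$-sandwiches $\cC$. If $\cC$ contains the constants, the sandwiching error can be taken to be $8\eps$.
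\item Let $\D$ be uniform on $\{\pm1\}^d$, and suppose that $F:\{\pm1\}^k\to\{\pm1\}$ is not $8\eps$-sandwiched by polynomials of degree $\ell$. Let $\cC$ contain the constants and all functions $F(\sigma_1\x_{\pi(1)},\dots,\sigma_k\x_{\pi(k)})$, for signs $\sigma_i$ and injections $\pi:[k]\to[d]$. Then a learner as in (b) has $q/\tau^2\ge\frac12(d/k)^{\ell+1}$.
\end{enumerate}
\end{theorem}

For $k\le\sqrt d$, part (c) shows that the running time $d^{O(\ell)}$ has the right exponent for such classes, up to constant factors in the exponent and in $\eps$. Our reductions also transfer lower bounds from ordinary agnostic learning.

\begin{theorem}[Gaussian Halfspaces]\label{thm:halfspaces}
There is $c>0$ such that, for large $d$ and $d^{-c}\le\eps\le c$, every $(q,\tau)$-SQ TDS learner for halfspaces (including the constants) under the standard Gaussian with error $\lambda+\opt+\eps$ has $q/\tau\ge d^{\Omega(1/\eps^2)}$.
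\end{theorem}

The known upper bound is $d^{\tilde O(1/\eps^2)}$ \cite{CKK24,Sta26}.

\section{The Padding Filter}

\subsection{Filtering Result}

We need two lemmas. The first lets an auditor run on a measure that is not normalized. Call a measure $\mu$ \emph{samplable} if we have a procedure that outputs a point or nothing, and whose output lies in each set $A$ with probability $\mu(A)/3$. Write $\bar\mu=\mu/\mu(\X)$.

\begin{lemma}[Auditing a Measure]\label{lem:measure}
Given a $\kappa$-auditor for $\cP$ and a samplable $\mu$, one estimate and one call to the auditor suffice either to find $\phi:\X\to[-1,1]$ with $(\D-\mu)(\phi)\ge\kappa/4$, or to certify that $|\mu(\X)-1|\le\kappa/2$ and $\bar\mu\in\cP$. In the second case we say that $\mu$ \emph{passes}, and
\begin{equation}\label{eq:normalize}
|\mu(\phi)-\bar\mu(\phi)|\le\kappa/2\quad\text{for all }\phi:\X\to[-1,1].
\end{equation}
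\end{lemma}
\begin{proof}
Let $Z$ estimate $\mu(\X)$ within $\kappa/8$. If $|Z-1|\ge3\kappa/8$, return the constant $\sign(1-Z)$. Otherwise $|\mu(\X)-1|\le\kappa/2$, which gives \eqref{eq:normalize}. Each trial of the sampler now produces a sample of $\bar\mu$ with probability at least $1/6$, so we can run the auditor on $\bar\mu$. By \eqref{eq:normalize}, a witness satisfies $(\D-\mu)(\phi)\ge\kappa/2$.
\end{proof}

The second lemma bounds the number of boosting rounds.

\begin{lemma}[Potential Bound]\label{lem:potential}
Let $\omega$ be a measure on $\X\times\{\pm1\}$ of mass at most $3$, and let $c\ge1$. For $s:\X\to\R$ put
\[
\nu_s(\phi)=\int y\,\clip_{[0,c]}\bigl(1-ys(\x)\bigr)\,\phi(\x)\,d\omega(\x,y).
\]
Start from $s=0$ and repeatedly replace $s$ by $s+\frac{\kappa}{12}\phi$, where $|\phi|\le1$ and $\nu_s(\phi)\ge\kappa/4$. Then there are at most $144/\kappa^2$ updates.
\end{lemma}
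\begin{proof}
Let $W(z)=\int_z^\infty\clip_{[0,c]}(1-t)\,dt$ and $\Psi(s)=\int W(ys(\x))\,d\omega$. Then $\Psi\ge0$ and $\Psi(0)\le3/2$. Since $W'$ is $1$-Lipschitz, $\Psi(s+\beta\phi)\le\Psi(s)-\beta\nu_s(\phi)+3\beta^2/2$. With $\beta=\kappa/12$, each update lowers $\Psi$ by at least $\kappa^2/96$.
\end{proof}

\begin{theorem}[Padding Filter]\label{thm:filter}
Given a $\kappa$-auditor for $\cP$, a number $R\ge1/2$, and samples from $\D$ and $\D'$, Algorithm~\ref{alg:filter} stops after $O(1/\kappa^2)$ rounds. It outputs a selector $g$ and a sampler for a distribution $\M\in\cP$ such that
\[
g\D'\le R(1+\kappa/2)\,\M,\qquad \D(1-g)\le\frac1{4R}+\kappa,\qquad \D'(1-g)\le\Delta_R+R\kappa .
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{Padding Filter}\label{alg:filter}
\KwIn{Samples from $\D$ and $\D'$, a $\kappa$-auditor, $R\ge1/2$}
Set $s=0$\;
\While{true}{
Let $u=\clip_{[0,1]}(1-s)$, $g=\clip_{[0,1]}(1+s)$ and $\mu=(1-u)\D+g\D'/R$\;
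Estimate $(\D-\mu)(\phi)$ within $\kappa/4$ for $\phi=1-g$ and for $\phi=\ind\{s<0\}$\;
\eIf{some estimate is at least $\kappa/2$}{let $\phi$ be the corresponding function\;}{
audit $\mu$ by Lemma~\ref{lem:measure}\;
if $\mu$ passes, \textbf{return} $g$ and $\M=\bar\mu$; otherwise let $\phi$ be the function found\;}
Set $s\gets s+\frac\kappa{12}\phi$\;
}
\end{algorithm}

\begin{proof}
The measure $\mu$ is samplable. With probability $1/3$, draw $\x\sim\D$ and keep it with probability $1-u(\x)$. Otherwise, draw $\x\sim\D'$ and keep it with probability $g(\x)/(2R)$. To evaluate $s(\x)$, replay the updates in order. Each costs at most one evaluation of a witness, because $1-g(\x)$ and $\ind\{s(\x)<0\}$ are determined by the current value of $s(\x)$.

\paragraph{Termination.} Apply Lemma~\ref{lem:potential} with $c=1$, where $\omega$ is the sum of $\D$ labeled $+1$ and $\D'/R$ labeled $-1$. Its mass is at most $3$, and
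\[
\nu_s=u\D-g\D'/R=\D-\mu .
\]
Every update has $\nu_s(\phi)\ge\kappa/4$, so there are at most $144/\kappa^2$ of them.

\paragraph{Domination.} In the last round $\mu$ passes. So $\M\in\cP$ and $g\D'\le R\mu\le R(1+\kappa/2)\M$.

\paragraph{Rejection Rates.} Let $A=\{s<0\}$. We have $u=1$ on $A$ and $g=1$ off $A$. In the last round $\nu_s(1-g)\le\kappa$ and $\nu_s(\ind_A)\le\kappa$. The first inequality gives
\[
\D(1-g)=\D\bigl(u(1-g)\bigr)\le\frac{\D'(g(1-g))}{R}+\kappa\le\frac1{4R}+\kappa .
\]
The second gives $\D'(g\ind_A)\ge R\,\D(A)-R\kappa$. Hence
\[
\D'(1-g)=\D'(A)-\D'(g\ind_A)\le\D'(A)-R\,\D(A)+R\kappa\le\Delta_R+R\kappa.\qedhere
\]
\end{proof}

By \eqref{eq:triangle} and domination, the output of the filter satisfies, for all $h$ and $f$,
\begin{equation}\label{eq:transfer}
\ete(h,g)\le\ete(f)+R\bigl(\dis_\M(h,f)+\kappa/2\bigr).
\end{equation}

\subsection{Application to PQ Learning}

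\begin{lemma}[Testers Give Auditors]\label{lem:hybrid}
Let $\cT$ use $m\ge1$ samples from $\M$, along with coins and training examples, and suppose that it accepts with probability at least $3/4$ when $\M=\D$. There is a $\frac1{16m}$-auditor for the set of $\M$ that $\cT$ accepts with probability at least $1/2$. It uses $\poly(m,\log(1/\delta))$ runs of $\cT$, and evaluating a witness costs one run.
\end{lemma}
\begin{proof}
Draw a \emph{candidate} $\phi$ as follows. Draw and fix the coins and training examples of $\cT$, a uniform $i\in[m]$, points $\x^1,\dots,\x^{i-1}\sim\D$ and points $\x^{i+1},\dots,\x^m\sim\M$. Let $\phi(\x)\in\{0,1\}$ indicate that $\cT$ accepts when $\x^i=\x$. Call $(\D-\M)(\phi)$ its advantage. By telescoping, the expected advantage is $1/m$ times the difference between the acceptance probabilities on $\D$ and on $\M$.

If $\cT$ accepts $\M$ with probability less than $1/2$, the expected advantage is at least $\frac1{4m}$. As the advantage is at most $1$, it is at least $\frac1{8m}$ with probability at least $\frac1{8m}$. Draw $O(m\log(1/\delta))$ candidates and estimate each advantage within $\frac1{32m}$. Return a candidate whose estimate is at least $\frac3{32m}$, and pass if there is none. A returned candidate has advantage at least $\frac1{16m}$, and a candidate with advantage at least $\frac1{8m}$ prevents passing.
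\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Apply Lemma~\ref{lem:hybrid} to $\A$, run on the true training distribution. Run the filter with $\kappa=\min\{\eps,\frac1{16m}\}$. This gives a selector with the two required rejection bounds, and a distribution $\M$ that $\A$ accepts with probability at least $1/2$. Now run $\A$ on fresh training examples and fresh samples of $\M$ until it accepts, and let $h$ be its output. Except with probability $\delta$, this takes at most $\lceil\log_2(1/\delta)\rceil$ runs.

Fix $f\in\cC$ and condition on $\M$. Since $\A$ sees no test labels, we may apply its soundness to the test distribution with marginal $\M$ and labels $f$. There the joint error is at most $\etr(f)$. So a run accepts and has $\dis_\M(h,f)>\psi(\etr(f))$ with probability at most $\delta$. Conditioned on acceptance, this probability is at most $2\delta$. Now \eqref{eq:transfer} gives the error bound.
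\end{proof}

\section{Clipped Sandwiching Tester}

\subsection{Discrepancy Testing Result}

We use two classical facts. If $V$ is an $N$-dimensional space of functions, the sets $\{p>0\}$ with $p\in V$ have VC dimension at most $N$ \cite{Dud78}. For a family of VC dimension $N$ and any distribution, $O(N/\eps^2)$ samples estimate the probabilities of all its sets within $\eps$, with probability at least $0.99$ \cite[Section 8.3]{Ver18}.

\begin{theorem}[Sandwiching Gives an Auditor]\label{thm:auditor}
If an $N$-dimensional space $V$ $\eps$-sandwiches $\cC$ under $\D$, there is an $\eps$-auditor for $\cP_{14\eps}$ that uses $O(N\eps^{-2}\log(1/\delta))$ samples and polynomial time.
\end{theorem}
\begin{proof}
Let $S$ and $S'$ be the empirical distributions of $O(N/\eps^2)$ samples from $\D$ and from $\M$. Solve
\begin{equation}\label{eq:lp}
\text{maximize}\quad S'(\min\{p,1\})-S(p)\quad\text{over }p\in V\text{ with }p\ge0\text{ on the support of }S .
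\end{equation}
This can be written as a linear program. It is feasible and its value is at most $1$. For an optimal $p$, form the candidate $\phi=\clip_{[0,1]}(p)$. Generate $O(\log(1/\delta))$ independent candidates and estimate $(\M-\D)(\phi)$ within $\eps$ for each. Return $-\phi$ if its estimate is at least $2\eps$, and pass if there is no such candidate. A returned function is a valid witness. It remains to show that if $\M\notin\cP_{14\eps}$, each candidate has $(\M-\D)(\phi)\ge3\eps$ with probability at least $1/2$.

Take $f\in\cC$ with $|(\M-\D)(f)|>14\eps$. Since $V$ also sandwiches $-f$, we may assume that $B=\{f=1\}$ satisfies $\M(B)-\D(B)>7\eps$. The function $p^*=(1+p_{\mathrm{up}})/2$ lies in $V$, and satisfies $p^*\ge\ind_B$ and $\D(p^*-\ind_B)\le\eps/2$. By Markov's inequality, $S(p^*-\ind_B)\le2\eps$ with probability at least $3/4$. With probability at least $0.9$, both $S$ and $S'$ are accurate within $\eps/2$ on $B$ and on all sets $\{p>t\}$ with $p\in V$ and $t\in\R$. Assume both events.

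The function $p^*$ is feasible in \eqref{eq:lp}, with value at least $S'(B)-S(B)-2\eps\ge4\eps$. For the optimal $p$, we have $\phi\ge\min\{p,1\}$ everywhere and $\phi\le p$ on the support of $S$. Hence $S'(\phi)-S(\phi)\ge4\eps$. Since $\phi=\int_0^1\ind\{p>t\}\,dt$, it follows that $(\M-\D)(\phi)\ge3\eps$.
\end{proof}

Next we move the auditor from the constant hypothesis to an arbitrary one, by mixing the two distributions as in \cite{BDF26}.

\begin{lemma}[Localization]\label{lem:localize}
Given a hypothesis $h$, two calls to a $\kappa$-auditor for $\cP_\gamma$ give a $\frac\kappa4$-auditor for $\cP_{2\gamma+\kappa}(h)$.
\end{lemma}
\begin{proof}
Let $a_\pm=(1\pm h)/2$. Apply Lemma~\ref{lem:measure} to the two samplable measures $\mu_\pm=a_\pm\M+(1-a_\pm)\D$. Note that $(\D-\mu_\pm)(\phi)=(\D-\M)(a_\pm\phi)$ for every bounded $\phi$. If a function $\phi$ is found for $\mu_\pm$, return $a_\pm\phi$. If both measures pass, \eqref{eq:normalize} gives $|(\D-\M)(a_\pm f)|\le\gamma+\kappa/2$ for all $f\in\cC$. The claim follows from $h=a_+-a_-$.
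\end{proof}

\subsection{Application to TDS and PQ Learning}

The same auditor also carries out the training phase. We allow an arbitrary marginal here, since we will need that for testable learning.

\begin{lemma}[Training from an Auditor]\label{lem:train}
Suppose we have a $\kappa$-auditor for $\cP_\gamma$ and samples from a labeled distribution $P$. There is an algorithm with $O(1/\kappa^2)$ calls that either rejects or outputs a hypothesis $h$. It does not reject if $P$ has marginal $\D$. If it outputs $h$, then for all $f\in\cC$,
\[
\bigl|\E_P[(y-h(\x))f(\x)]\bigr|\le4\gamma+\kappa,\qquad \pr_P[\sign h(\x)\ne y]\le\pr_P[f(\x)\ne y]+2\gamma+2\kappa .
\]
\end{lemma}
\begin{proof}
Let $\M_0$ be the marginal of $P$. Audit $\M_0$, and reject unless it passes. Use the notation of Lemma~\ref{lem:potential} with $\omega=P/2$ and $c=2$, and let $h=\clip_{[-1,1]}(s)$. Since $y\clip_{[0,2]}(1-ys)=y-h$, we have $\nu_s(\phi)=\E_P[(y-h)\phi]/2$. The measure $\mu=\M_0-\nu_s$ is nonnegative and samplable: draw $(\x,y)\sim P$ and keep $\x$ with probability $\frac13(1-\frac{y-h(\x)}2)$.

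Start from $s=0$. In each round, estimate $\nu_s(-\sign h)$ within $\kappa/4$, where $\sign0=1$. If the estimate is at least $\kappa/2$, update $s$ with $\phi=-\sign h$. Otherwise audit $\mu$. Output $h$ if $\mu$ passes, and update $s$ with the function found if it does not. Reject if the number of updates exceeds $144/\kappa^2$.

\paragraph{Completeness.} If $\M_0=\D$, then $\D-\mu=\nu_s$, so every update has $\nu_s(\phi)\ge\kappa/4$. By Lemma~\ref{lem:potential} the algorithm does not reject.

\paragraph{Soundness.} If $h$ is output, both $\M_0$ and $\mu$ passed. Thus
\[
|\nu_s(f)|\le|(\M_0-\D)(f)|+|(\D-\mu)(f)|\le2\gamma+\kappa/2,
\]
which is the first bound. Also $\nu_s(-\sign h)\le\kappa$. The second bound follows from
\[
\E_P[y\sign h]\ge\E_P|h|-2\kappa\ge\E_P[hf]-2\kappa\ge\E_P[yf]-4\gamma-3\kappa.\qedhere
\]
\end{proof}

\begin{theorem}[Auditors Give Selective Learners]\label{thm:selective}
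Let $\kappa\le\gamma$ and $R\ge1/2$. There is an $(R,5\gamma)$-selective learner that makes $O(1/\kappa^2)$ calls to a $\kappa$-auditor for $\cP_\gamma$ and $O(1/\kappa^2)$ estimates of accuracy $\Omega(\kappa)$.
\end{theorem}
\begin{proof}
Run Lemma~\ref{lem:train} on the training distribution. Its output satisfies, for every $f\in\cC$,
\[
\dis_\D(h,f)=\tfrac12\bigl(1-\D(hf)\bigr)\le\etr(f)+2\gamma+\kappa/2 .
\]
Run the filter with the auditor of Lemma~\ref{lem:localize}. Theorem~\ref{thm:filter} gives the rejection bounds and a distribution $\M\in\cP_{2\gamma+\kappa}(h)$. Hence $\dis_\M(h,f)\le\etr(f)+3\gamma+\kappa$, and \eqref{eq:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:selective} to the auditor of Theorem~\ref{thm:auditor}, with $\kappa=\eps$ and $\gamma=14\eps$. Each of the $O(\eps^{-2})$ calls has failure probability $\Theta(\delta\eps^2)$ and uses $O(N\eps^{-2}\log\frac1{\eps\delta})$ samples. There are at most two nested levels of rejection sampling, and each costs a constant factor. Items 1 and 2 follow from Lemma~\ref{lem:models}, with $f$ within $\eps$ of the relevant infimum. If $\eta<140\eps$, item 2 holds trivially with $g=1$.
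\end{proof}

\begin{remark}[Deterministic Outputs]\label{rem:deterministic}
Randomization is needed in general. On a one-point domain with a fair training label and $\cC=\{\pm1\}$, each deterministic hypothesis has error $1$ for some test label, while $\lambda=1/2$. For a deterministic hypothesis, use $\sign h$ in the testing phase. By Lemma~\ref{lem:train}, $\dis_\D(\sign h,f)\le\opt+\etr(f)+O(\eps)$, so auditing $\D'$ by Lemma~\ref{lem:localize} gives a TDS learner with error $\lambda+\opt+O(\eps)$. For a deterministic selector, use $\hat g=\ind\{g\ge1/2\}$, which satisfies $\hat g\le2g$ and $1-\hat g\le2(1-g)$. Starting from rejection rate $\eta/2$ and applying \eqref{eq:triangle} to $\hat g$, we get rejection rate $\eta$ and error $\ete(f)+(\etr(f)+\opt+O(\eps))/\eta$.
\end{remark}

\begin{remark}[Statistical Queries]\label{rem:sq}
Apart from calls to the auditor, Lemma~\ref{lem:train} and Theorem~\ref{thm:selective} only estimate bounded expectations. A query to $\bar\mu$, where $\mu(\X)\ge1/2$, can be answered by $O(1)$ queries to the underlying distributions, with tolerance smaller by a constant factor. So both are SQ algorithms whenever the auditor is one.
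\end{remark}

\section{Discrepancy Testers from TDS Learners}

In this section $\A$ is a TDS learner with error $\lambda+\opt+\eps$ and $\delta=0.1$. A reduction from fooling tests to TDS learning appears in \cite{Sta26}. We give a proof for the benchmark and the generality needed here.

\begin{lemma}\label{lem:onesided}
Fix $f_0\in\cC$ and run $\A$ with training labels $f_0$. If it accepts the test marginal $\M$ with probability greater than $0.2$, then $(\M-\D)(ff_0)\ge-4\eps$ for all $f\in\cC$.
\end{lemma}
\begin{proof}
Here $\opt=0$. With test labels $f_0$ we have $\lambda=0$, and with test labels $f$ we have $\lambda\le\dis_\D(f,f_0)$. The learner behaves identically in the two cases. So with positive probability it outputs $h$ with both $\dis_\M(h,f_0)\le\eps$ and $\dis_\M(h,f)\le\dis_\D(f,f_0)+\eps$. Therefore $\dis_\M(f,f_0)\le\dis_\D(f,f_0)+2\eps$, which is the claim.
\end{proof}

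If $\cC$ contains the constants, the choices $f_0=\pm1$ bound $(\M-\D)(f)$ on both sides. For other classes we patch each constant together from a few concepts.

\begin{lemma}\label{lem:cover}
For every $\cC$, $\D$ and $\alpha\in(0,1)$, there are at most $2/\alpha$ pairs $(f_j,E_j)$, where $f_j\in\cC$ and $E_j$ is a Boolean combination of the sets $\{f_i=1\}$, with the following property. If a distribution $\M$ satisfies
\[
|(\M-\D)(E_j)|\le\xi\quad\text{and}\quad(\M-\D)(\ind_{E_j}ff_j)\ge-\xi\qquad\text{for all }j\text{ and all }f\in\cC,
\]
then $\M\in\cP_{2\alpha+2\xi/\alpha}$.
\end{lemma}
\begin{proof}
Fix $b\in\{\pm1\}$. As long as possible, choose $f_j\in\cC$ such that $E_j=\{f_j=b\}\setminus\bigcup_{i<j}E_i$ has $\D(E_j)>\alpha$. This stops after $k\le1/\alpha$ steps. Let $Z$ be the rest of $\X$, so that $\D(Z\cap\{f=b\})\le\alpha$ for every $f\in\cC$. On $E_j$ we have $f_j=b$, and hence $(\M-\D)(\ind_{E_j}bf)\ge-\xi$. Since $1+bf\ge0$,
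\[
(\M-\D)(\ind_Z\,bf)=(\M-\D)\bigl(\ind_Z(1+bf)\bigr)-(\M-\D)(Z)\ge-2\alpha-k\xi .
\]
Summing gives $(\M-\D)(bf)\ge-2\alpha-2k\xi$. Take the pairs for both values of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(i)$\Rightarrow$(ii),(iv). A tester with $m$ samples gives a $\kappa$-auditor for $\cP_\eps$ with $\kappa=\min\{\eps,\frac1{16m}\}$, by Lemma~\ref{lem:hybrid}. Apply Lemma~\ref{lem:train} and Theorem~\ref{thm:selective}.

(iv)$\Rightarrow$(iii). This is Lemma~\ref{lem:models} with $\theta=0$.

(ii)$\Rightarrow$(i). We recall the argument of \cite{BDF26}. For each $b\in\{\pm1\}$, run the learner on the equal mixture of $\M$ labeled $b$ and $\D$ labeled $-b$. Reject if it rejects, or if the error of its hypothesis, estimated within $\eps/2$, is below $1/2-\eps$. If $\M=\D$, the marginal is $\D$ and every hypothesis has error $1/2$. If $\M\notin\cP_{12\eps}$, some concept has error below $1/2-3\eps$ for one value of $b$.

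(iii)$\Rightarrow$(i). If $\cC$ contains the constants, run $\A$ with training labels $+1$ and with training labels $-1$, and accept if both runs accept. By Lemma~\ref{lem:onesided} this is a $4\eps$-fooling tester.

In general, take as advice the pairs of Lemma~\ref{lem:cover} for $\alpha=\sqrt\eps$. For each $j$, Lemmas~\ref{lem:hybrid} and~\ref{lem:onesided} give a $\kappa$-auditor, with $\kappa=\min\{\eps,\frac1{16m}\}$, for the set of $\M$ with $(\M-\D)(ff_j)\ge-4\eps$ for all $f\in\cC$. Run it on
\begin{equation}\label{eq:patch}
\mu_j=\ind_{E_j}\M+(1-\ind_{E_j})\D,
\end{equation}
and accept if every $\mu_j$ passes. If $\M=\D$, then $\mu_j=\D$ and we accept. If we accept, then $\mu_j-\D=\ind_{E_j}(\M-\D)$ and Lemma~\ref{lem:measure} show that the conditions of Lemma~\ref{lem:cover} hold with $\xi=5\eps$. So $\M\in\cP_{12\sqrt\eps}$.
\end{proof}

\section{Lower Bounds}

\subsection{Optimality of the Error Guarantees}

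Let $\X$ be the standard basis of $\R^d$ and let $\cC=\{\pm1\}^{\X}$. Every concept is linear, so $\cC$ is $0$-sandwiched in degree $1$.

\begin{proposition}\label{prop:optimal}
Let $\eps>0$ and let $d$ be large in terms of $\eps$. The following hold for every algorithm, with any number of samples.
\begin{enumerate}[itemsep=0pt]
\item Let $\eta\in(0,1/2]$ and $0\le a\le\eta$. There are training and test distributions and $f\in\cC$, with $\etr(f)\le a+\eps$ and $\ete(f)=0$, such that with probability at least $0.9$, either $\D(1-g)>\eta$ or $\ete(h,g)\ge\frac a{4\eta}-\eps$.
\item Let $\theta\in[0,1)$ and $a,b\ge0$ with $a+b+\theta/2\le1/2$. There are training and test distributions and $f\in\cC$, with $\Delta_1=\theta$, $\etr(f)\le a+\eps$ and $\ete(f)\le b+\eps$, such that with probability at least $0.9$, the algorithm rejects or $\ete(h)\ge a+b+\theta/2-\eps$.
\end{enumerate}
\end{proposition}
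\begin{proof}
Take a point $\x_0$ and two disjoint sets $A,B\subseteq\X\setminus\{\x_0\}$ of size $n=\lfloor(d-1)/2\rfloor$, with uniform distributions $U_A,U_B$. All training labels are $+1$. We choose $f$ and the test labels at random, with value $+1$ unless specified. The output of the algorithm is independent of this choice. If a label is $-1$ with probability $r\le1/2$, any prediction of it errs with probability at least $r$.

For item 1, let $\D=2\eta U_A+(1-2\eta)\delta_{\x_0}$ and $\D'=U_A$. Independently for $\x\in A$, let $f(\x)=-1$ with probability $r=a/(2\eta)$. The test labels are given by $f$. If $\D(1-g)\le\eta$, then $U_A(g)\ge1/2$, so $\ete(h,g)$ has mean at least $r/2=a/(4\eta)$. The mean of $\etr(f)$ is $a$.

For item 2, let $\D=(1-\theta)U_A+\theta\delta_{\x_0}$ and $\D'=(1-\theta)U_A+\theta U_B$. Independently for $\x\in A$, let the pair consisting of $f(\x)$ and the test label be $(-1,-1)$ with probability $\frac a{1-\theta}$ and $(+1,-1)$ with probability $\frac b{1-\theta}$. On $B$, let $f$ take independent uniform values, which are also the test labels. Every $h$ has mean test error at least $a+b+\theta/2$. The means of $\etr(f)$ and $\ete(f)$ are $a$ and $b$.

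In both cases, given the output, each of these errors has variance $O(1/n)$. For large $n$, they are all within $\eps$ of their means with probability at least $0.9$. Fix a choice of $f$ and of the test labels for which this holds with conditional probability at least $0.9$.
\end{proof}

\subsection{Statistical Query Complexity}

Let $\A$ be a $(q,\tau)$-SQ TDS learner with error $\lambda+\opt+\eps$, and fix $f_0\in\cC$. Run $\A$ with training labels $f_0$, answering each test query $\phi$ by $\D(\phi)$. Call its random sequence of queries $\phi_1,\dots,\phi_q$, padded with zeros, an \emph{$f_0$-list}. Put
\[
Q(\M)=\E\sum_{i=1}^q\bigl((\M-\D)(\phi_i)\bigr)^2 .
\]

\begin{lemma}\label{lem:lists}
If $\pr[\max_i|(\M-\D)(\phi_i)|>\tau]\le1/2$, then $(\M-\D)(ff_0)\ge-4\eps$ for all $f\in\cC$. In particular, this holds if $Q(\M)\le\tau^2/2$.
\end{lemma}
\begin{proof}
Consider the oracle for $\M$ that answers $\D(\phi)$ when this is within $\tau$ of $\M(\phi)$, and $\M(\phi)$ otherwise. With probability at least $1/2$, the run with this oracle coincides with the run above, which accepts with probability at least $0.9$. So $\A$ accepts $\M$ with probability at least $0.4$, and Lemma~\ref{lem:onesided} applies. The last claim follows from Markov's inequality.
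\end{proof}

Say that $\M$ \emph{matches} $\D$ on $V$ if $\M(p)=\D(p)$ for all $p\in V$. On a finite domain, with $1\in V$, linear programming duality gives
\begin{equation}\label{eq:duality}
\min\{\D(p):p\in V,\ p\ge f\}=\max\{\M(f):\M\text{ matches }\D\text{ on }V\}.
\end{equation}
Apply this to $f$ and to $-f$. It follows that if every distribution that matches $\D$ on $V$ lies in $\cP_\gamma$, then $V$ $2\gamma$-sandwiches $\cC$.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
\textbf{Part (a).} By Remark~\ref{rem:sq} and Lemma~\ref{lem:models}, it suffices to build an SQ auditor for $\cP_{9\eps}$. Restrict $V$ to the support of $\D$ and give it the norm $\D(|p|)$. By Auerbach's lemma, it has a basis of unit vectors $p_1,\dots,p_r$, with $r\le N$, in which every coordinate of a vector is bounded in absolute value by its norm. Let $G$ be the set of points of the support where $\sum_i|p_i|\le N/\eps$. By Markov's inequality $\D(G)\ge1-\eps$. The functions $\ind_G$ and $(\eps/N)\ind_Gp_i$ are bounded by $1$.

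Suppose that their expectations under $\M$ and $\D$ differ by at most $\tau_0=\eps^2/N^2$. For $f\in\cC\cup-\cC$, let $B=\{f=1\}$ and $p^*=(1+p_{\mathrm{up}})/2\ge\ind_B$. Then $\D(p^*)\le\D(B)+\eps/2\le2$, so the coordinates of $p^*$ are bounded by $2$. Hence
\[
\M(B)\le\M(\X\setminus G)+\M(\ind_Gp^*)\le2\eps+\D(\ind_Gp^*)+2\eps\le\D(B)+4.5\eps,
\]
and $\M\in\cP_{9\eps}$. Query the $r+1$ functions with tolerance $\tau_0/4$. If an answer differs from the value under $\D$ by at least $3\tau_0/4$, return that function with the appropriate sign. Otherwise pass. This is a $\frac{\tau_0}2$-auditor.

\textbf{Part (b).} Fix $f_0\in\cC$. The quantity $Q(\M)$ is the quadratic form of the matrix $K(\x,\x')=\E\sum_i\phi_i(\x)\phi_i(\x')$ at the vector $\M-\D$. By Hoeffding's inequality and a union bound, there are $L=O(q^2\tau^{-4}\log(2|\X|))$ $f_0$-lists whose empirical matrix is within $\tau^2/8$ of $K$ in every entry. Let $V_{f_0}$ be spanned by $1$ and the $Lq$ functions in these lists. If $\M$ matches $\D$ on $V_{f_0}$, the empirical quadratic form vanishes, so
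\[
Q(\M)\le\frac{\tau^2}8\|\M-\D\|_1^2\le\frac{\tau^2}2 .
\]
By Lemma~\ref{lem:lists}, $(\M-\D)(ff_0)\ge-4\eps$ for all $f\in\cC$.

If $\cC$ contains the constants, every $\M$ that matches $\D$ on $V_{+1}+V_{-1}$ lies in $\cP_{4\eps}$. In general, take the pairs of Lemma~\ref{lem:cover} for $\alpha=\sqrt\eps$, and let $V$ be spanned by $1$ and the spaces $\ind_{E_j}V_{f_j}$. If $\M$ matches $\D$ on $V$, the measure $\mu_j$ in \eqref{eq:patch} is a distribution that matches $\D$ on $V_{f_j}$. So Lemma~\ref{lem:cover} applies with $\xi=4\eps$, and $\M\in\cP_{10\sqrt\eps}$. In both cases \eqref{eq:duality} completes the proof.

\textbf{Part (c).} Let $\chi_S$ denote the parity on $S$. By \eqref{eq:duality}, there is a distribution $\nu$ on $\{\pm1\}^k$ with $\nu(\chi_S)=0$ for $1\le|S|\le\ell$ and $|\nu(F)-\E F|>4\eps$. Let $\M_{\pi,\sigma}$ be the distribution in which $(\sigma_i\x_{\pi(i)})_{i\le k}$ has law $\nu$ and the other coordinates are independent and uniform. Choose the constant $f_0$ so that $f_0\cdot(\nu(F)-\E F)<-4\eps$. Lemma~\ref{lem:lists} gives $Q(\M_{\pi,\sigma})>\tau^2/2$ for all $\pi$ and $\sigma$.

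On the other hand, for any $\phi$ bounded by $1$, with Fourier coefficients $\hat\phi$,
\[
(\M_{\pi,\sigma}-\D)(\phi)=\sum_{S\subseteq[k],\,|S|>\ell}\nu(\chi_S)\,\chi_S(\sigma)\,\hat\phi(\pi(S)).
\]
Square this and average over uniform $\sigma$ and $\pi$. The cross terms vanish, and by Parseval's identity the result is at most
\[
\sum_{j=\ell+1}^k\frac{\binom kj}{\binom dj}\sum_{|T|=j}\hat\phi(T)^2\le(k/d)^{\ell+1}.
\]
The $f_0$-list does not depend on $\pi$ or $\sigma$. Therefore $\tau^2/2\le q(k/d)^{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfspaces}]
We use the following result of \cite{DKPZ21}. For a sufficiently small constant $c'>0$ and $d^{-c'}\le\eps\le c'$, an SQ algorithm that agnostically learns halfspaces under the standard Gaussian up to error $\opt+\eps$ makes $2^{d^{\Omega(1)}}$ queries or a query of tolerance $d^{-\Omega(1/\eps^2)}$.

Given the TDS learner, draw $O(\log(1/\delta))$ $f_0$-lists for each $f_0=\pm1$. This needs no queries, since $\D$ is known. If $\M\notin\cP_{4\eps}$, then by Lemma~\ref{lem:lists}, with probability at least $1-\delta$ some listed function has $|(\M-\D)(\phi)|>\tau$. Querying all listed functions with tolerance $\tau/4$, as in part (a) above, gives a $\frac\tau2$-auditor for $\cP_{4\eps}$. Put $\kappa=\min\{\eps,\tau/2\}$. Lemma~\ref{lem:train} and Remark~\ref{rem:sq} now give an agnostic learner with error $\opt+10\eps$ that makes $\poly(q/\kappa)$ queries of tolerance $\Omega(\kappa)$. Hence
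\[
\frac q{\eps\tau}\ge\min\bigl\{2^{d^{\Omega(1)}},\,d^{\Omega(1/\eps^2)}\bigr\}.
\]
For small enough $c$, this gives $q/\tau\ge d^{\Omega(1/\eps^2)}$.
\end{proof}

\end{document}
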